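\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem*{thm*}{Theorem}
\newtheorem*{thmtop}{Theorem$^{\text{t}}$}
\newtheorem*{cor*}{Corollary}
\newtheorem*{HLT}{Homotopy Limit Theorem}
\theoremstyle{remark}
\newtheorem{example}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathrm W}
\newcommand{\K}{\mathrm K}
\newcommand{\KO}{\mathrm{KO}}
\newcommand{\KU}{\mathrm{KU}}
\newcommand{\R}{\mathrm R}
\newcommand{\cK}{\mathcal K}
\newcommand{\Tor}{\operatorname{Tor}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Kos}{\operatorname{Kos}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\SU}{\mathrm{SU}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Spin}{\mathrm{Spin}}
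\newcommand{\aO}{\alpha_{\mathrm O}}

\begin{document}
\title{Witt Rings of Homogeneous Spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We determine the Witt ring of every homogeneous variety $G/H$ of a reductive group over an algebraically closed field of characteristic not two. No condition is imposed on the closed subgroup $H$. The answer is the Tate cohomology of a Koszul complex built from the representation rings of $G$ and $H$. In corank at most one, the same complex computes the quotient $\KO/\K$ of the corresponding compact homogeneous space and decides which real vector bundles are stably homogeneous. As applications, we obtain the stable converse soul theorem for all simply-connected homogeneous spaces of positive curvature, including the Berger space $B^{13}$, and a completion theorem for Witt rings of classifying spaces.
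\end{abstract}

\tableofcontents

\section*{Introduction}

The complex $\K$-theory of a homogeneous space $G/H$ is governed by a Koszul complex. When $G$ is simply-connected, its representation ring $\R(G)$ is a polynomial ring on the basic representations $\rho$, and the complex in question is
\[
  C(G,H):=\R(H)\otimes\Lambda(e_\rho)_\rho,\qquad d e_\rho=\rho|_H-\rk\rho .
\]
It is a model for the derived tensor product $\R(H)\otimes^{\mathbf L}_{\R(G)}\Z$. Its homology is the initial term of Hodgkin's spectral sequence \cite{Hod}, and Merkurjev has established a parallel theory for algebraic groups \cite{Mer}.

Much less is known about the real theory. What $\KO$-theory adds to $\K$-theory is measured by the Witt ring. For a finite complex $X$, this is the ring
\[
  \W^*(X):=\bigoplus_{i\in\Z/4}\KO^{2i}(X)/r,
\]
where $r$ denotes realification. For a smooth variety, it is the $\Z/4$-graded Witt ring of Balmer. Zibrowius \cite{Zib} computed both for full flag varieties, using a lemma of Bousfield \cite{Bou} that identifies them with the Tate cohomology of $\K^0$. Hemmert \cite{Hem} and Hemmert--Zibrowius \cite{HZ} have carried this method to many other flag varieties. The method needs $\K^1$ to vanish, and so it stops as soon as $H$ has smaller rank than $G$. Beyond that point we know only of calculations for special families, such as Yagita's for algebraic groups \cite{Yag}.

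In this paper we remove all restrictions on $H$. We take the Tate cohomology of the complex $C(G,H)$ itself, instead of that of its homology. Three observations make this work:
\begin{itemize}
\item Witt groups are the homotopy groups of the Tate spectrum of \emph{connective} $\K$-theory. For varieties, this is the known solution of the homotopy limit problem (Section~\ref{sec:tate}).
\item Killing the Bott element changes this Tate spectrum only by shortening its period from four to two. This is a form of Bousfield's lemma that requires no vanishing hypothesis (Section~\ref{sec:bott}).
\item Modulo the Bott element, the algebraic $\K$-theory of $G/H$ is exactly $C(G,H)$. No spectral sequence intervenes (Section~\ref{sec:hodgkin}).
\end{itemize}

Dualization acts on $C(G,H)$ by $e_\rho^*=e_{\rho^*}$. We write $h^*=h^+\oplus h^-$ for Tate hypercohomology with respect to this involution; an explicit formula is given in \eqref{eq:h}. Let $\W^*(H)$ be the Witt ring of representations of $H$. It is a $\Z/2$-vector space with a basis consisting of the orthogonal irreducible representations in degree $0$ and the symplectic ones in degree $2$.

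\begin{thm*}
Let $G$ be a simply-connected semisimple group over an algebraically closed field of characteristic not two, and let $H\subset G$ be any closed subgroup scheme.
\begin{enumerate}
\item[(a)] There is an isomorphism of $\Z/2$-graded rings
\[
  \W^*(G/H)\cong h^*(C(G,H)).
\]
\item[(b)] If $H$ is smooth and connected, or diagonalizable, then $\W^*(G/H)$ is isomorphic, as a $\Z/4$-graded group, to the homology of the Koszul complex
\[
  \W^*(H)\otimes\Lambda(y_\lambda,y_\mu,y_\nu),\qquad
  dy_\lambda=\lambda\lambda^*-\rk(\lambda\lambda^*),\quad
  dy_\mu=\mu-\rk\mu,\quad dy_\nu=\nu .
\]
Here $\{\lambda,\lambda^*\}$, $\mu$ and $\nu$ run through the dual pairs of non-self-dual, the orthogonal and the symplectic basic representations of $G$. The generators $y_\lambda$, $y_\mu$, $y_\nu$ have degrees $3$, $3$, $1$.
\end{enumerate}
\end{thm*}

These are Theorems~\ref{thm:A} and \ref{thm:B}, which also cover Witt groups twisted by line bundles. Theorem~\ref{thm:A} moreover allows central tori in $G$, so it applies to every homogeneous variety of a connected reductive group. For connected reductive $H$ of maximal rank, $C(G,H)$ has homology in degree zero only, and (a) reduces to the description used in \cite{Zib}. Our interest lies in all the other cases. Part (b) is a counterpart for Witt groups of Cartan's description of the real cohomology of $G/H$.

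On the topological side, we obtain the following. For connected $H$, let $b(H)$ be the number of orbits of dualization on the basic representations of the simply-connected cover of the semisimple part of $H$.

\begin{thmtop}
Let $G$ be a simply-connected compact Lie group, and let $H$ be a closed connected subgroup with $\rk G-\rk H\le1$. Then (a) and (b) hold for the topological Witt ring of $G/H$. The cokernel of the map
\[
  \aO\colon\mathrm{RO}(H)\to\KO^0(G/H)
\]
is the part of the homology in (b) that has degree $0$ and positive exterior degree. It vanishes if $b(G)-b(H)\le1$.
\end{thmtop}

The map $\aO$ matters in Riemannian geometry because homogeneous vector bundles carry complete metrics of non-negative sectional curvature. Gonz\'alez-\'Alvaro and Zibrowius \cite{GZ} combined this fact with Tate cohomology to prove the following statement for all spaces in Table~\ref{table} except the Berger space $B^{13}$.

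\begin{cor*}
Let $E$ be a real vector bundle over a simply-connected compact homogeneous space of positive curvature. Then $E\times\mathbb R^n$ admits a complete metric of non-negative sectional curvature for some $n$.
\end{cor*}

Over $B^{13}$, they report one stable class for which the method of homogeneous bundles fails. We find that this class is stably homogeneous after all. Since this departs from their account, we verify it a second time by classical means in Remark~\ref{rem:berger}.

\begin{table}
\centering
\begin{tabular}{llcc}
\toprule
Space & $G/H$ & $\rk G-\rk H$ & $b(G)-b(H)$\\
\midrule
$S^n$ & $\Spin(n+1)/\Spin(n)$ & $0$ or $1$ & $0$ or $1$\\
$\mathbb{CP}^n$ & $\SU(n+1)/\mathrm U(n)$ & $0$ & $0$ or $1$\\
$\mathbb{HP}^n$ & $\Sp(n+1)/\Sp(n)\Sp(1)$ & $0$ & $0$\\
$\mathbb{OP}^2$ & $F_4/\Spin(9)$ & $0$ & $0$\\
$W^6$ & $\SU(3)/T^2$ & $0$ & $1$\\
$W^{12}$ & $\Sp(3)/\Sp(1)^3$ & $0$ & $0$\\
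$W^{24}$ & $F_4/\Spin(8)$ & $0$ & $0$\\
$W^7_{p,q}$ & $\SU(3)/S^1_{p,q}$ & $1$ & $1$\\
$B^7$ & $\Sp(2)/\SU(2)$ & $1$ & $1$\\
$B^{13}$ & $\SU(5)/\Sp(2)\cdot S^1$ & $1$ & $0$\\
\bottomrule
\end{tabular}
\caption{The simply-connected compact homogeneous spaces of positive curvature, up to diffeomorphism \cite{WZ}}\label{table}
\end{table}

Since $H$ is arbitrary in (a), the theorem also applies to the approximations of a classifying space $BH$. We deduce that $\W^*(BH)$ is the completion of $\W^*(H)$ at its augmentation ideal, for every affine algebraic group $H$ over an algebraically closed field of characteristic zero (Theorem~\ref{thm:completion}). Completion theorems for Hermitian $\K$-theory were proved for split tori by Rohrbach \cite{Roh} and for symplectic groups by Hornbostel, Rohrbach and Zibrowius \cite{HRZ}. Their results hold over more general bases than ours.

Two things are left open. We do not compute the topological Witt ring in corank two or more, where it differs from the algebraic one (Remark~\ref{rem:SU3}). And we do not know whether (b) holds for all disconnected $H$; for those groups, one has to use (a).

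\paragraph{Notation and conventions.}
The field $k$ is algebraically closed of characteristic not two. Varieties over $k$ are smooth and quasi-projective, and a \textbf{connected} algebraic group is understood to be smooth. We work in an \textbf{algebraic setting}, with affine group schemes of finite type over $k$, and in a \textbf{topological setting}, with compact Lie groups. An \textbf{involution} on a spectrum is a homotopy coherent action of $\Z/2$. Rings in spectra are $E_\infty$-rings, and complexes of abelian groups are identified with their Eilenberg--MacLane spectra.

\section{Witt rings and Tate spectra}

\subsection{Witt groups are homotopy groups of Tate spectra}\label{sec:tate}

For a spectrum with involution $M$, let $M_h$ denote its homotopy orbits, $M^h$ its homotopy fixed points, and $M^t$ its Tate spectrum, the cofibre of the norm $M_h\to M^h$. The functor $(-)^t$ is exact and lax symmetric monoidal, and it vanishes on induced objects. In particular, if $S^\sigma$ is the sign sphere, then $M\to S^\sigma\otimes M$ induces an equivalence on Tate spectra. So does any mod $2$ equivalence between bounded below spectra with involution \cite[Lemma~I.2.9]{NS}. We put
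\[
  M^{[i]}:=S^{i-i\sigma}\otimes M,\qquad
  w^i(M):=\pi_{-i}(M^t)=\pi_0\bigl((M^{[i]})^t\bigr).
\]

For a bounded chain complex with involution $C$, the group $w^i(C)$ is Tate hypercohomology. Concretely, it is the cohomology in degree $i$ of $\bigoplus_{j\in\Z}C\,t^j$, where $c\,t^j$ has degree $j-|c|$ and
\begin{equation}\label{eq:h}
  c\,t^j\longmapsto dc\;t^j+(-1)^{|c|}\bigl(c-(-1)^jc^*\bigr)\,t^{j+1}.
\end{equation}
These groups are $2$-periodic. We denote them by $h^+(C)$ for even $i$ and by $h^-(C)$ for odd $i$.

The algebraic $\K$-theory spectrum $\K(X)$ of a variety is a connective ring with involution, given by dualization. The same is true of the $\K$-theory of the representations of a group. For a line bundle $L$, the duality $\mathcal Hom(-,L)$ defines a $\K(X)$-module with involution $\K(X,L)$. Shifting a duality by $i$ corresponds to the operation $(-)^{[i]}$. For these structures, see \cite{Sch,CDH}. We need the following special case of \cite[Theorem~2.4]{BKSO}, combined with the cartesian square of \cite[Theorem~7.6]{Sch}.

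\begin{HLT}
For a variety $X$ over $k$ and a line bundle $L$, the natural map $\W^i(X,L)\to w^i(\K(X,L))$ is an isomorphism. It is compatible with products.
\end{HLT}

The topological analogue is elementary. For a finite complex $X$, let $\KU^X$ be the function spectrum, with complex conjugation as its involution.

\begin{lem}\label{lem:top}
There are natural isomorphisms $\KO^{2i}(X)/r\cong w^i(\tau_{\ge0}\KU^X)$, compatible with products.
\end{lem}
\begin{proof}
We have $\KU^h\simeq\KO$, and Real Bott periodicity gives $\KU^{[i]}\simeq\Sigma^{2i}\KU$ \cite{Ati}. Put $M=(\tau_{\ge0}\KU^X)^{[i]}$; this is the connective cover of $(\KU^X)^{[i]}$. Homotopy fixed points preserve the property of having homotopy in negative degrees only, so $\pi_0(M^h)=\KO^{2i}(X)$. As $M_h$ is connective, $\pi_0(M^t)$ is the cokernel of $\pi_0(M_h)\to\pi_0(M^h)$. The source is a quotient of $\pi_0M=\K^0(X)$, on which the norm is realification. The map from $\KO^{2i}(X)$ is multiplicative because $(-)^h\to(-)^t$ is.
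\end{proof}

\subsection{The Bott element can be discarded}\label{sec:bott}

Let $\kappa$ denote $\K(k)$ in the algebraic setting and $\mathrm{ku}=\tau_{\ge0}\KU$ in the topological setting. Applying the preceding results to a point, we find in both cases that
\[
  \pi_*(\kappa^t)=\Z/2[v^{\pm1}],\qquad |v|=4 .
\]
For a $\kappa$-module with involution $M$, we use $v$ to regard $w^*(M)$ as graded by $\Z/4$. Truncation is a map $\kappa\to\Z$ of rings with involution, and we write
\[
  \overline M:=M\otimes_\kappa\Z .
\]

\begin{lem}\label{lem:bott}
There is a cofibre sequence of $\kappa$-modules with involution
\[
  S^{1+\sigma}\otimes\kappa^\wedge_2\longrightarrow\kappa^\wedge_2\longrightarrow\Z_2 .
\]
\end{lem}
\begin{proof}
In both settings, $\pi_*(\kappa^\wedge_2)=\Z_2[\beta]$ with $|\beta|=2$. For $\K(k)$ this is Suslin's theorem \cite{Sus}. It therefore suffices to represent a generator $\beta$ by an equivariant map $S^{1+\sigma}\to\kappa^\wedge_2$. For $\mathrm{ku}$, take the Real Bott element.

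For $\K(k)$, the generator comes from the map $\Sigma^\infty B\mu_{2^\infty}\to\K(k)$ that sends a line $L$ to $[L]-1$. This map is equivariant when $\Z/2$ acts on the roots of unity by inversion. The $2$-completion of $B\mu_{2^\infty}$ is an Eilenberg--MacLane space $K(\Z_2,2)$, with action by $-1$. The Thom class of $S^{1+\sigma}$ in Borel cohomology with sign coefficients is an equivariant map $S^{1+\sigma}\to K(\Z_2,2)$ that generates $\pi_2$. Composing the two maps gives $\beta$.
\end{proof}

\begin{prop}\label{prop:bousfield}
For any bounded below $\kappa$-module with involution $M$, the natural map
\[
  M^t\otimes_{\kappa^t}\Z^t\longrightarrow(\overline M)^t
\]
is an equivalence. It induces isomorphisms
\[
  w^0(M)\oplus w^2(M)\cong h^+(\overline M),\qquad
  w^1(M)\oplus w^3(M)\cong h^-(\overline M).
\]
If $M$ is a $\kappa$-algebra with involution, these form a ring isomorphism.
\end{prop}
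\begin{proof}
For a bounded below $\kappa$-module with involution $N$, consider the map
\[
  \varphi_N\colon M^t\otimes_{\kappa^t}N^t\to(M\otimes_\kappa N)^t .
\]
Both sides are exact in $N$. Both invert mod $2$ equivalences, and both invert the maps $N\to S^\sigma\otimes N$. Since $\varphi_\kappa$ is an equivalence, so is $\varphi_N$ for $N=\kappa^\wedge_2$ and for $N=S^{1+\sigma}\otimes\kappa^\wedge_2$. By Lemma~\ref{lem:bott}, the same holds for $N=\Z_2$, and hence for $N=\Z$.

We have $\pi_*(\Z^t)=\Z/2[s^{\pm1}]$ with $|s|=2$. The unit $v$ must map to $s^2$. So $\pi_*(\Z^t)$ is free over $\pi_*(\kappa^t)$ on $1$ and $s$, and
\[
  \pi_*(\overline M^t)=\pi_*(M^t)[s]/(s^2-v).
\]
Setting $s=1$ gives the remaining assertions.
\end{proof}

\begin{rem}
If $\K^1(X)=0$ and $M=\tau_{\ge0}\KU^X$, then $\overline M=\K^0(X)$. In this case the proposition is Bousfield's lemma as used in \cite{Zib}. For other comparisons of Witt groups with Tate spectra of topological $\K$-theory, see \cite{KSW}.
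\end{rem}

\section{Representations and Koszul complexes}

\subsection{Witt rings of representations}\label{sec:reps}

In the algebraic setting, let $\cK_H$ be the $\K$-theory spectrum of the finite-dimensional representations of $H$. In the topological setting, let it be the connective cover of the $H$-equivariant $\K$-theory spectrum of a point. This is a $\kappa$-algebra with involution. For a character $\chi$ of an algebraic group $H$, the duality $V\mapsto V^*\otimes\chi$ defines a $\cK_H$-module with involution $\cK_{H,\chi}$. We write $\R(H)_\chi$ for $\R(H)$ with the corresponding involution. In the topological setting, $\chi$ will always be trivial.

By d\'evissage and Schur's lemma, $\cK_H$ is a free $\kappa$-module on the irreducible representations. Thus
\[
  \overline{\cK_{H,\chi}}=\R(H)_\chi .
\]
The involution permutes the irreducible representations. So $h^-(\R(H)_\chi)=0$, and $h^+(\R(H)_\chi)$ has a basis consisting of those irreducibles $V$ with $V\cong V^*\otimes\chi$. Such an isomorphism is either symmetric or skew-symmetric. Accordingly, it lifts the class of $V$ to $w^0(\cK_{H,\chi})$ or to $w^2(\cK_{H,\chi})$. By Proposition~\ref{prop:bousfield}, these lifts form a basis of
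\[
  \W^*(H,\chi):=w^*(\cK_{H,\chi})\cong h^+(\R(H)_\chi).
\]
For trivial $\chi$, this is the ring $\W^*(H)$ of the introduction.

If $G$ is semisimple and simply-connected, dualization permutes the monomials in the basic representations. Hence
\begin{equation}\label{eq:WG}
  \W^*(G)=\Z/2[\lambda\lambda^*,\mu,\nu]
\end{equation}
is a polynomial ring on $b(G)$ generators, of degrees $0$, $0$ and $2$. For more general groups, we have the following substitute.

\begin{lem}\label{lem:monoid}
Let $H$ be connected or diagonalizable.
\begin{enumerate}
\item[(i)] The ring $\R(H)$ is the monoid ring $\Z[\Sigma]$ of a monoid $\Sigma$ that is stable under dualization and contains the characters of $H$. In particular, $\W^*(H)=\Z/2[\Sigma^+]$, where $\Sigma^+$ is the fixed submonoid.
\item[(ii)] If $H$ is connected, then $\Sigma$ and $\Sigma^+$ are normal affine monoids, of ranks $\rk H$ and $b(H)$.
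\item[(iii)] If $H$ is a closed subgroup of a simply-connected semisimple group $G$, then $\R(H)$ is a finite $\R(G)$-module, and $\W^*(H,\chi)$ is a finite $\W^*(G)$-module.
\end{enumerate}
\end{lem}
\begin{proof}
For diagonalizable $H$, take $\Sigma$ to be the character group. If $H$ is connected, dividing by the unipotent radical does not change $\R(H)$. So we may write $H=(H'\times S)/Z$, with $H'$ semisimple and simply-connected, $S$ a torus and $Z$ finite central.

The ring $\R(H'\times S)$ has a basis of monomials $\rho_1^{a_1}\cdots\rho_m^{a_m}s$, where the $\rho_j$ are the basic representations of $H'$ and $s$ is a character of $S$. This ring is graded by the characters of $Z$. Each monomial is homogeneous, and $\R(H)$ is the part of degree zero. Let $\Sigma$ consist of the monomials of degree zero. A monomial is self-dual precisely when $s=1$ and its exponents are constant on the orbits of dualization. So $\Sigma$ and $\Sigma^+$ are the intersections of rational cones, of the stated dimensions, with lattices. This proves (i) and (ii).

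For (iii), embed $G$ into some $\GL_N$. The ring $\R(H)$ embeds into $\R(D)$, where $D$ is a maximal torus of $H$, or $H$ itself if $H$ is diagonalizable. As $D$ is conjugate to a subgroup of the diagonal torus, $\R(D)$ is finite over $\R(\GL_N)$. Hence $\R(H)$ is finite over $\R(G)$. It is then also finite over the noetherian ring of self-dual elements of $\R(G)$, and so is its subquotient $h^+(\R(H)_\chi)$.
\end{proof}

\subsection{Hodgkin's theorem before passing to homology}\label{sec:hodgkin}

Let $G$ be a connected reductive group, or a compact connected Lie group, whose derived subgroup is simply-connected. Write $E_G(X)$ for the equivariant algebraic $\K$-theory spectrum of a smooth $G$-variety, or for the periodic equivariant $\K$-theory spectrum of a compact $G$-manifold. We omit $X$ when it is a point, and $G$ when it is trivial.

The next proposition is the theorem of Hodgkin and Merkurjev, stated for spectra; compare \cite{JK}. We recall how it follows from two standard facts about a maximal torus $T\subset G$. First, $\R(T)$ is a free $\R(G)$-module \cite{Ste}. Second,
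\[
  \R(T)\otimes_{\R(G)}\pi_*E_G(X)\cong\pi_*E_T(X)
\]
by \cite{Mer} in the algebraic setting and by \cite{McL} in the topological setting.

\begin{prop}\label{prop:kunneth}
The natural map $E_G(X)\otimes_{E_G}E\to E(X)$ is an equivalence.
\end{prop}
\begin{proof}
The two facts give $E_G(X)\otimes_{E_G}E_T\simeq E_T(X)$. Now split off a one-dimensional factor of $T$, with character $z$ and complement $T'$. The localization sequence for the representation $z$ is a natural cofibre sequence
\[
  E_T(X)\xrightarrow{\;1-z^{-1}\;}E_T(X)\longrightarrow E_{T'}(X).
\]
Comparing it with the same sequence for a point, we find $E_T(X)\otimes_{E_T}E_{T'}\simeq E_{T'}(X)$. Conclude by induction on the rank.
\end{proof}

For a closed subgroup $H\subset G$, define
\[
  \cK(G,H)_\chi:=\cK_{H,\chi}\otimes_{\cK_G}\kappa,\qquad
  C(G,H)_\chi:=\R(H)_\chi\otimes^{\mathbf L}_{\R(G)}\Z .
\]
We drop $\chi$ when it is trivial. For semisimple $G$, the Koszul resolution of $\Z$ is a commutative differential graded $\R(G)$-algebra with involution, so this agrees with the definition of $C(G,H)$ in the introduction. Base change along $\kappa\to\Z$ commutes with relative tensor products. Hence
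\begin{equation}\label{eq:bar}
  \overline{\cK(G,H)_\chi}\simeq C(G,H)_\chi .
\end{equation}
This equivalence respects involutions, and for trivial $\chi$ it respects ring structures.

\begin{cor}\label{cor:model}
\leavevmode
\begin{enumerate}
\item[(i)] In the algebraic setting, $\cK(G,H)_\chi\simeq\K(G/H,L_\chi)$, where $L_\chi$ is the line bundle associated with $\chi$.
\item[(ii)] In the topological setting, suppose that $H_p(C(G,H))=0$ for $p\ge2$. Then $\cK(G,H)\simeq\tau_{\ge0}\KU^{G/H}$, and $\R(H)\to\K^0(G/H)$ is surjective.
\end{enumerate}
Both equivalences respect involutions and, for trivial $\chi$, ring structures.
\end{cor}
\begin{proof}
The associated bundle construction is a tensor functor, and it sends representations of $G$ to canonically trivial bundles. So it defines maps from $\cK(G,H)_\chi$ to $\K(G/H,L_\chi)$ and to $\KU^{G/H}$ that respect all the structure. We only need to examine the underlying maps of spectra.

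As $E_G(G/H)=E_H$, assertion (i) is Proposition~\ref{prop:kunneth}. For (ii), put $M=\cK(G,H)$. The proposition shows that $M[\beta^{-1}]\simeq\KU^{G/H}$. By \eqref{eq:bar}, there are exact sequences
\[
  H_{n+1}(C(G,H))\to\pi_{n-2}M\xrightarrow{\;\beta\;}\pi_nM\to H_n(C(G,H)).
\]
So $\beta$ is an isomorphism here for all $n\ge2$, and the connective spectrum $M$ is the connective cover of $M[\beta^{-1}]$. Finally, $\pi_0M=\R(H)\otimes_{\R(G)}\Z$.
\end{proof}

\section{Witt rings of homogeneous spaces}

\subsection{Homogeneous varieties}

\begin{thm}\label{thm:A}
Let $G$ be a connected reductive group over $k$ with simply-connected derived subgroup. For any closed subgroup scheme $H$ and any character $\chi$ of $H$, there is an isomorphism of $\Z/2$-graded groups
\[
  \W^*(G/H,L_\chi)\cong h^*(C(G,H)_\chi).
\]
For trivial $\chi$, it is a ring isomorphism.
\end{thm}
\begin{proof}
By the Homotopy Limit Theorem and Corollary~\ref{cor:model}, the left side is $w^*(\cK(G,H)_\chi)$. Apply Proposition~\ref{prop:bousfield} and \eqref{eq:bar}.
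\end{proof}

To recover the grading by $\Z/4$, we compare with a spectral sequence. For the rest of this subsection, $G$ is semisimple and simply-connected, in either setting. We write
\[
  \Tor_p(G,H)_\chi:=\Tor_p^{\W^*(G)}(\W^*(H,\chi),\Z/2).
\]
An element of internal degree $j$ in this group is given the \textbf{degree} $j-p\in\Z/4$. By \eqref{eq:WG}, these groups are the homology groups of the Koszul complex displayed in the introduction, with $\W^*(H,\chi)$ in place of $\W^*(H)$.

\begin{prop}\label{prop:ss}
For any closed subgroup $H$, there is a convergent $\Z/4$-graded spectral sequence
\[
  \Tor_*(G,H)_\chi\Longrightarrow w^*(\cK(G,H)_\chi),
\]
whose edge homomorphism is the natural map from $\W^*(H,\chi)$. If $H$ is connected or diagonalizable, the spectral sequence collapses.
\end{prop}
\begin{proof}[Proof, assuming Corollary~\ref{cor:koszul}]
We claim that
\[
  (\cK_{H,\chi})^t\otimes_{(\cK_G)^t}\kappa^t\longrightarrow(\cK(G,H)_\chi)^t
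\]
is an equivalence. As $\Z^t$ is free of rank two over $\kappa^t$, this may be checked after base change to $\Z^t$. By Proposition~\ref{prop:bousfield}, the map then becomes the case $N=\Z$ of
\[
  (\R(H)_\chi)^t\otimes_{\R(G)^t}N^t\longrightarrow\bigl(\R(H)_\chi\otimes^{\mathbf L}_{\R(G)}N\bigr)^t .
\]
This is an equivalence for $N=\R(G)$. It is an equivalence for the induced module $N=\R(G)\oplus\R(G)$, since both sides vanish. It is therefore also an equivalence for $\R(G)$ with the negative of its usual involution, which is the kernel of the sum map from the induced module to $\R(G)$. The involution permutes the standard basis of the Koszul resolution of $\Z$ up to signs. So each term of that resolution is a finite sum of modules of these three kinds, and the claim follows.

The spectral sequence is now the K\"unneth spectral sequence \cite[IV.4.1]{EKMM}. It has finitely many non-zero columns by \eqref{eq:WG}.

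Suppose that $H$ is connected or diagonalizable. By Lemma~\ref{lem:monoid}(iii), the initial term is finite-dimensional over $\Z/2$. By Proposition~\ref{prop:bousfield}, the abutment is $h^*(C(G,H)_\chi)$. Lemma~\ref{lem:monoid}(i) allows us to apply Corollary~\ref{cor:koszul} to the restrictions of the elements $\rho-\rk\rho$. In $\W^*(G)$ we have
\[
  (\lambda-\rk\lambda)(\lambda-\rk\lambda)^*=\lambda\lambda^*-\rk(\lambda\lambda^*),
  \qquad \nu-\rk\nu=\nu .
\]
So that corollary shows that the abutment has the same dimension as the initial term. All differentials must therefore vanish.
\end{proof}

Combining this with the Homotopy Limit Theorem and Corollary~\ref{cor:model}(i), we obtain:

\begin{thm}\label{thm:B}
Let $G$ be a simply-connected semisimple group over $k$, and let $H$ be a connected or diagonalizable closed subgroup. Then there is an isomorphism of $\Z/4$-graded groups
\[
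  \W^*(G/H,L_\chi)\cong\bigoplus_p\Tor_p(G,H)_\chi .
\]
\end{thm}

\begin{example}[Semisimple groups]
Let $Z\subset G$ be a central subgroup, with character group $\widehat Z$. Then $\W^*(Z)$ is the group ring over $\Z/2$ of the $2$-torsion subgroup $\widehat Z[2]$, placed in degree zero. A basic representation of rank $d$ restricts to $d\omega$ for some $\omega\in\widehat Z$. If the representation is self-dual and $\omega\ne1$, then zero is not a weight, so $d$ is even. Moreover, $d^2(\omega-1)(\omega^{-1}-1)$ always has the form $a+a^*$. Thus all differentials in the Koszul complex vanish. For every semisimple group $G/Z$, we obtain an additive isomorphism
\[
  \W^*(G/Z)\cong\Z/2\bigl[\widehat Z[2]\bigr]\otimes\Lambda(y_\lambda,y_\mu,y_\nu).
\]
\end{example}

\subsection{Real vector bundles}

\begin{proof}[Proof of Theorem$^{\text{t}}$, assuming Corollaries~\ref{cor:koszul} and \ref{cor:range}]
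By Corollary~\ref{cor:range}, the complex $C(G,H)$ has homology in degrees $0$ and $1$ only. So Lemma~\ref{lem:top} and Corollary~\ref{cor:model}(ii) give
\[
  \W^*(G/H)\cong w^*(\cK(G,H)).
\]
Now (a) follows from Proposition~\ref{prop:bousfield} and \eqref{eq:bar}, and (b) from Proposition~\ref{prop:ss}.

The map $\R(H)\to\K^0(G/H)$ is surjective and commutes with realification. Hence the image of $\aO$ contains all realifications. As $\mathrm{RO}(H)$ maps onto $\W^0(H)$, the cokernel of $\aO$ is the cokernel of the edge homomorphism $\W^0(H)\to\W^0(G/H)$. This is the part of degree zero in $\bigoplus_{p>0}\Tor_p(G,H)$.

If $b(G)-b(H)\le1$, only $p=1$ can contribute, by Corollary~\ref{cor:range}. But $\Tor_1(G,H)$ lies in odd degrees, because $\W^*(G)$ and $\W^*(H)$ lie in even degrees.
\end{proof}

\begin{cor}\label{cor:soul}
Let $G$ be a simply-connected compact Lie group, and let $H$ be a closed connected subgroup with $\rk G-\rk H\le1$ and $b(G)-b(H)\le1$. For every real vector bundle $E$ over $G/H$, some $E\times\mathbb R^n$ is a homogeneous vector bundle. In particular, it admits a complete metric of non-negative sectional curvature.
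\end{cor}
\begin{proof}
By Theorem$^{\text{t}}$, the class of $E$ is $\aO(V_1-V_2)$ for real representations $V_1$, $V_2$ of $H$. Choose $V_3$ such that $V_2\oplus V_3$ extends to $G$. The bundle associated with $V_2\oplus V_3$ is trivial, so $E$ is stably isomorphic to the bundle associated with $V_1\oplus V_3$. After adding trivial summands, we get $E\times\mathbb R^n\cong G\times_HV$ for some representation $V$. This is the base of a Riemannian submersion from $G\times V$, and so it is non-negatively curved by O'Neill's formula.
\end{proof}

Table~\ref{table} shows that the corollary stated in the introduction is a special case. The hypothesis on $b$ is also automatic whenever $H$ is semisimple with only self-dual basic representations, for then $b(H)=\rk H$.

\begin{example}[The Berger space]
Let $G=\SU(5)$ and $H=(\Sp(2)\times S^1)/\{\pm1\}$. Write $U$ and $V$ for the basic representations of $\Sp(2)$, of ranks $4$ and $5$, and $z$ for the standard character of $S^1$. Then $\W^*(H)=\Z/2[U^2,V]$. The first two basic representations of $G$ restrict to
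\[
  \lambda_1=Uz+z^{-4},\qquad\lambda_2=(V+1)z^2+Uz^{-3}.
\]
Hence $dy_{\lambda_1}=U^2$ and $dy_{\lambda_2}=(V+1)^2+U^2$. These form a regular sequence, so
\[
  \W^*(B^{13})=\Z/2[V]/(V+1)^2,
\]
concentrated in degree zero. Thus $\KO^0(B^{13})$ is generated by realifications, the trivial line bundle and the homogeneous bundle $V$.
\end{example}

\begin{rem}\label{rem:berger}
The last conclusion can be checked without the results of this paper. At the prime $2$, the cohomology ring of $B^{13}$ is that of $\mathbb{CP}^2\times S^9$. The reduced $\KO$-group of $\mathbb{CP}^2$ is generated by the realification of a reduced line bundle. So the Atiyah--Hirzebruch spectral sequence shows that $\W^0(B^{13})$ has at most four elements. It remains to see that $V-5$ is not a realification.

The space $Y=\SU(5)/\Sp(2)$ maps to $B^{13}$, and it is an $S^5$-bundle over $S^9=\SU(5)/\Spin(6)$. Its $9$-skeleton $Y'=S^5\cup e^9$ has $\widetilde\K{}^0(Y')=0$. It therefore suffices to show that $V$ is stably non-trivial on $Y'$. There, $V\oplus1$ is the pull-back of the homogeneous bundle of rank six on $S^9$. This bundle generates $\pi_9(B\mathrm{SO}(6))$, since $\pi_8(\SU(5))=0$. It is stably non-trivial, because $\pi_8(\mathrm{SO}(6))\to\pi_8(\mathrm{SO})=\Z/2$ is surjective \cite{DM}. Finally, $\widetilde\KO{}^0(S^9)\to\widetilde\KO{}^0(Y')$ is injective, as $\widetilde\KO{}^{-1}(S^5)=0$.
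\end{rem}

\begin{rem}\label{rem:SU3}
The hypothesis on the corank in Theorem$^{\text{t}}$ cannot be dropped. The algebraic Witt ring of $\mathrm{SL}_3$ has generators in degrees $0$ and $3$. Stably, $\SU(3)$ is $\Sigma\mathbb{CP}^2\vee S^8$, so its topological Witt ring lies in degree $0$.
\end{rem}

\subsection{Classifying spaces}

Let $H$ be a closed subgroup scheme of $\GL_d$ over $k$, and let $U_m$ be the variety of injective linear maps $k^d\to k^m$. The varieties $B_m:=U_m/H$ approximate the classifying space $BH$ \cite{Tot}. We assume that $\R(H)$ is finite over $\R(\GL_d)$. This always holds in characteristic zero, by Segal's theorem \cite{Seg}. For connected or diagonalizable $H$, it holds in any characteristic by the proof of Lemma~\ref{lem:monoid}. Let $J\subset\W^*(H)$ be the kernel of the rank modulo two.

\begin{thm}\label{thm:completion}
The natural maps $\W^*(H)\to\W^*(B_m)$ induce an isomorphism of pro-rings $\{\W^*(H)/J^m\}\cong\{\W^*(B_m)\}$. In particular,
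\[
  \W^*(BH):=\varprojlim\W^*(B_m)\cong\W^*(H)^\wedge_J ,
\]
and the Witt groups of $BH$ vanish in odd degrees.
\end{thm}
\begin{proof}
Put $A=\R(H)$ and $R=\R(\GL_d)$, and let $I\subset R$ be the augmentation ideal. The Grassmannian $\mathrm{Gr}_m=U_m/\GL_d$ is $\GL_m/P$ for a parabolic subgroup $P$, and $B_m=\GL_m/H_m$, where $H_m$ is the preimage of $H$ under $P\to\GL_d$. We have
\[
  \R(P)=R\otimes\R(\GL_{m-d}),\qquad\R(H_m)=A\otimes\R(\GL_{m-d}).
\]
Hence $\cK_{H_m}\simeq\cK_H\otimes_{\cK_{\GL_d}}\cK_P$. Applying Corollary~\ref{cor:model} to both $P$ and $H_m$, we see that the natural map
\[
  \cK_H\otimes_{\cK_{\GL_d}}\K(\mathrm{Gr}_m)\to\K(B_m)
\]
is an equivalence. The spectrum $\K(\mathrm{Gr}_m)$ is a free $\kappa$-module. By the usual presentation of its $\K$-ring, $\K_0(\mathrm{Gr}_m)=R/I_m$ for ideals $I_m$ that are cofinal with the powers of $I$. So Proposition~\ref{prop:bousfield} gives isomorphisms, compatible as $m$ varies,
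\[
  \W^*(B_m)\cong h^*\bigl(A\otimes^{\mathbf L}_RR/I_m\bigr).
\]
The groups $\Tor^R_p(A,R/I_m)$ vanish for $p>d+1$. For each $p>0$, they form a pro-zero system by the Artin--Rees lemma. Hence $\{\W^*(B_m)\}\cong\{h^*(A/I^mA)\}$.

Let $A^+\subset A$ be the subring of self-dual elements. It is noetherian, and $A$ is finite over it. Put $I^+=IA\cap A^+$. Any $a\in IA$ satisfies $a^2=(a+a^*)a-aa^*\in I^+A$, so $I$ and $I^+$ define the same topology on $A$. By the Artin--Rees lemma again, $N\mapsto\{N/(I^+)^mN\}$ is exact on finite $A^+$-modules. It thus commutes with $h^*$, and we obtain
\[
  \{\W^*(B_m)\}\cong\{\W^*(H)/(I^+)^m\}.
\]
Finally, $A/IA=\K_0(\GL_d/H)$ by Corollary~\ref{cor:model}, and elements of rank zero in the $\K$-ring of a connected variety are nilpotent. The ideal $J$ is generated by finitely many self-dual elements of rank zero, so some power of $J$ lies in the image of $I^+$. Conversely, $I^+$ maps into $J$. The two topologies on $\W^*(H)$ therefore agree.
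\end{proof}

\section{Tate cohomology of some Koszul complexes}

It remains to prove Corollaries~\ref{cor:koszul} and \ref{cor:range}. This section is purely algebraic. Proposition~\ref{prop:moves} replaces the calculations with regular sequences in \cite[\S4]{Zib}, and it needs no regularity.

Let $A$ be a commutative ring with involution. A \textbf{$*$-complex} is a bounded complex of $A$-modules with a semilinear involution that commutes with the differential. For a self-dual element $x$, the Koszul complex $\Kos(x)$ is a $*$-complex whose generator in degree one is self-dual. For any element $\lambda$, the Koszul complex $\Kos(\lambda,\lambda^*)$ is a $*$-complex whose two generators in degree one are interchanged.

We write $F$ for a free $A$-module of rank two with a basis that is interchanged by the involution. For any $*$-complex $M$, the terms of $M\otimes_AF$ are induced $\Z/2$-modules, so
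\begin{equation}\label{eq:induced}
  h^*(M\otimes_AF)=0 .
\end{equation}

\begin{prop}\label{prop:moves}
Let $M$ be a $*$-complex, and let $a$, $\lambda$ and $x=x^*$ be elements of $A$. There are isomorphisms
\begin{enumerate}
\item[(i)] $h^*(M\otimes_A\Kos(x))\cong h^*(M\otimes_A\Kos(x+a+a^*))$,
\item[(ii)] $h^*(M\otimes_A\Kos(\lambda,\lambda^*))\cong h^*(M\otimes_A\Kos(\lambda\lambda^*))$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $g,g^*$ be the basis of $F$.

(i) Consider the $*$-complex
\[
  D=[\,Ae\to A\oplus F\,],\qquad e^*=e,\quad de=x+g+g^*,
\]
in degrees $1$ and $0$. Sending $g$ to $0$ defines a map $D\to\Kos(x)$. Sending $g$ to $a$ defines a map $D\to\Kos(x+a+a^*)$. Each map is a split surjection of $A$-modules in every degree, with kernel a copy of $F$ in degree zero. By \eqref{eq:induced}, both induce isomorphisms on $h^*(M\otimes_A-)$.

(ii) Consider the $*$-complex
\[
  D=[\,Af\to F\to A\,],\qquad f^*=-f,\quad df=g^*-g,\quad dg=dg^*=\lambda\lambda^*,
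\]
in degrees $2$, $1$ and $0$. Sending $g$ and $g^*$ to the generator and $f$ to zero defines a map $D\to\Kos(\lambda\lambda^*)$. It is a split surjection of $A$-modules in every degree, and its kernel $[Af\to A(g^*-g)]$ is contractible. So it induces an isomorphism on $h^*(M\otimes_A-)$.

Let $e,e^*$ be the generators of $\Kos(\lambda,\lambda^*)$, so that $d(e\wedge e^*)=\lambda e^*-\lambda^*e$. Then
\[
  1\mapsto1,\qquad g\mapsto\lambda^*e,\qquad g^*\mapsto\lambda e^*,\qquad f\mapsto e\wedge e^*
\]
defines a map of $*$-complexes $D\to\Kos(\lambda,\lambda^*)$. It is an isomorphism in degrees $0$ and $2$. In degree $1$, both its source and its target are copies of $F$. Filter both complexes by degree and use \eqref{eq:induced}: this map, too, induces an isomorphism on $h^*(M\otimes_A-)$.
\end{proof}

\begin{cor}\label{cor:koszul}
Let $\Sigma$ be a commutative monoid with involution, and let $\chi\in\Sigma$ satisfy $\chi\chi^*=1$. Put $A=\Z[\Sigma]$, and let $M$ be $A$ with the involution $m\mapsto m^*\chi$. For any elements $\lambda_1,\dots,\lambda_r$ of $A$ and any self-dual elements $\mu_1,\dots,\mu_s$, the group
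\[
  h^*\bigl(M\otimes_A\Kos(\lambda_1,\lambda_1^*,\dots,\lambda_r,\lambda_r^*,\mu_1,\dots,\mu_s)\bigr)
\]
is isomorphic to the total homology of the Koszul complex of the elements $\lambda_1\lambda_1^*,\dots,\lambda_r\lambda_r^*,\mu_1,\dots,\mu_s$ on the $h^+(A)$-module $h^+(M)$.
\end{cor}
\begin{proof}
Let $A_0\subset A$ and $M_0\subset M$ be the spans of the monomials fixed by the respective involutions. Then $A_0$ is a subring and $M_0$ is an $A_0$-submodule, and
\[
  A_0/2=h^+(A),\qquad M_0/2=h^+(M).
\]
Every self-dual element of $A$ differs from an element of $A_0$ by an element of the form $a+a^*$. Apply Proposition~\ref{prop:moves} to one tensor factor of the Koszul complex at a time. This replaces the given sequence by a sequence $x_1,\dots,x_{r+s}$ in $A_0$ that represents the classes of the $\lambda_i\lambda_i^*$ and the $\mu_j$ in $h^+(A)$.

Now consider the subcomplex
\[
  C_0=M_0\otimes_{A_0}\Kos(x_1,\dots,x_{r+s})\ \subset\ M\otimes_A\Kos(x_1,\dots,x_{r+s}).
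\]
The terms of the quotient are sums of copies of $M/M_0$, which is an induced $\Z/2$-module. So the inclusion is an isomorphism on $h^*$. The complex $C_0$ is torsion-free and has trivial involution. Formula \eqref{eq:h} therefore exhibits its Tate complex as a sum of even shifts of the mapping cone of $2\colon C_0\to C_0$. It follows that $h^*(C_0)$ is the total homology of $C_0/2$, which is the stated Koszul complex.
\end{proof}

Finally, we bound the range in which our two Koszul complexes have homology.

\begin{cor}\label{cor:range}
Let $H$ be a connected closed subgroup of a simply-connected semisimple group $G$, in either setting. Then
\[
  H_p(C(G,H))=0\ \text{ for } p>\rk G-\rk H,\qquad
  \Tor_p(G,H)=0\ \text{ for } p>b(G)-b(H).
\]
\end{cor}
\begin{proof}
The Koszul complex of $n$ elements that generate a proper ideal of height $c$ in a Cohen--Macaulay ring has no homology in degrees above $n-c$. By Lemma~\ref{lem:monoid}(ii) and Hochster's theorem \cite{Hoc}, the rings $\R(H)$ and $\W^*(H)$ are Cohen--Macaulay domains, of dimensions $\rk H+1$ and $b(H)$. They are finitely generated over $\Z$ and $\Z/2$, respectively. By Lemma~\ref{lem:monoid}(iii), the quotient $\R(H)\otimes_{\R(G)}\Z$ has dimension at most one, and $\W^*(H)\otimes_{\W^*(G)}\Z/2$ has dimension zero. So the two ideals have heights at least $\rk H$ and $b(H)$. They are generated by $\rk G$ and $b(G)$ elements, respectively.
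\end{proof}

\end{document}
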